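\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
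\newtheorem{remark}{Remark}

\begin{document}

\title[Signatures of the Ricci operator]{Signatures of the Ricci operator \\ of solvable metric Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least possible number of negative eigenvalues of the Ricci operator, and in fact all its possible signatures, for every unimodular solvable Lie algebra and for every completely solvable Lie algebra. For the remaining solvable Lie algebras we prove a lower bound, which is sharp for the Lie algebras of negatively curved groups.

\vspace{2mm}\noindent Key words and phrases: solvable Lie algebras, left-invariant metrics, Ricci signature, generators, filtrations.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

Left-invariant Riemannian metrics on a Lie group correspond to inner products on its Lie algebra. We say that an inner product has {\it Ricci signature} $(p,q)$ if its Ricci operator has $p$ negative and $q$ positive eigenvalues. The possible signatures are known in dimension $3$ (J.~Milnor \cite{Mi}) and in dimension $4$ (A.G.~Kremlyov and Yu.G.~Nikonorov \cite{KrNk1,KrNk2}). Two-step solvable unimodular algebras were treated by I.~Dotti Miatello \cite{DM}. After partial results in \cite{DBW}, the nilpotent case was settled by R.M.~Arroyo and R.A.~Lafuente \cite{AL}.

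For an arbitrary solvable Lie algebra $\fs$, Yu.G.~Nikonorov \cite{Nik} proved that $p\geq 2$, except for two explicit families of unimodular metric Lie algebras. This confirmed a conjecture from \cite{KrNk2}. The opposite extreme, $p=\dim\fs$, is studied in \cite{NN,DL}; see the survey \cite{LW}. Here we ask for {\it the exact minimum $\nu(\fs)$ of $p$ over all inner products on $\fs$}. In two large classes we obtain it by finding all signatures.

\smallskip

Put $\fn=[\fs,\fs]$ and $\tau(X)=\trace\ad(X)$. A {\it character} is a real-linear map $\lambda:\fs\to\C$ vanishing on $\fn$. The {\it roots} are the diagonal entries of $\ad$ in a triangular form over $\C$. The algebra is {\it completely solvable} if they are all real. For a character $\lambda$ put
\begin{gather*}
m_\lambda=\dim\{\xi\in\fn_\C^*\,|\,\xi([X,Y])=\lambda(X)\xi(Y)\ \text{for all } X\in\fs,\ Y\in\fn\},\\
S_\lambda(\fs)=\{Y\in\fs_\C\,|\,[X,Y]=\lambda(X)Y\ \text{for all } X\in\fs\}.
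\end{gather*}
We call $\lambda\neq0$ a {\it top weight} if $m_\lambda>0$. By Lemma \ref{gen}, the least number of generators of $\fs$ is
\begin{equation}\label{d}
d(\fs)=\max\{\dim\fs/\fn,\ 1+m_\lambda\ (\lambda\text{ a top weight})\}.
\end{equation}
Given an inner product $\la\cdot,\cdot\ra$, the vector $H$ is defined by $\la H,\cdot\ra=\tau$.

\begin{theorem}\label{T1}
Let $\fs$ be a non-unimodular solvable Lie algebra. For every inner product there is a top weight $\lambda$ with $\re\lambda(H)>0$, and every such $\lambda$ satisfies $p\geq 1+m_\lambda$. On the other hand, $\nu(\fs)\leq d(\fs)$.
\end{theorem}

A {\it splitting} of $\fs$ is a vector space decomposition $\fs=\fh\oplus\ft\oplus\fw$ such that $\fh$ is a subalgebra, $[\ft,\fh+\ft]=0$, $\fw$ is a direct sum of minimal ideals of $\fs$, and $\ad(X)|_\fw$ has purely imaginary spectrum for all $X\in\ft$. Any summand may be zero. For a splitting put
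$$
\fh^0=\{X\in\fh\,|\,\ad(X)|_\fw\text{ has purely imaginary spectrum}\},\quad
c=\max_\lambda\,\dim\bigl(S_\lambda(\fh)\cap\fh^0_\C\bigr).
$$

\begin{theorem}\label{T2}
A pair $(p,q)$ is a Ricci signature on a unimodular solvable Lie algebra $\fs$ if and only if some splitting of $\fs$ satisfies
$$
p\geq d(\fh),\qquad q\geq c,\qquad p+q\leq\dim\fh .
$$
\end{theorem}

\begin{remark}
If $\fs$ is nilpotent, then $\ft\oplus\fw$ is an abelian direct factor, and Theorem~\ref{T2} becomes Theorem A of \cite{AL}. The main theorem of \cite{Nik} is also a special case. Indeed, if $p\leq1$, then $\fs$ is unimodular by Theorem \ref{T1}, and the orthogonal splitting of Proposition \ref{P1} below has $\dim\fh\leq1$. This gives the two exceptional families.
\end{remark}

A {\it filtration} of $\fs$ is an increasing right-continuous family of subspaces $F_a$, $a\in\R$, going from $0$ to $\fs$, such that $[F_a,F_b]\subset F_{a+b}$. Put $F_{<a}=\bigcup_{b<a}F_b$. For $Y\in F_0$ put
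$$
\varphi_F(Y)=\sum_a a\cdot\trace\bigl(\ad(Y)|_{F_a/F_{<a}}\bigr).
$$
An operator that is diagonalizable over $\R$ {\it defines} $F$ if each $F_a$ is the sum of its eigenspaces with eigenvalues $\leq a$.

Let $U\subset K$ be subspaces of $\fs$, and let $Y\in U$ with $\tau(Y)>0$. We call the triple $(Y,U,K)$ {\it polystable} if every filtration with $U\subset F_0$ and $F_{<0}\subset K$ satisfies $\varphi_F(Y)\leq0$, with equality only when $F$ is defined by a derivation $D$ such that $D(U)=0$ and $D(\fs)\subset K$.

\begin{theorem}\label{T3}
A pair $(p,q)$ is a Ricci signature on a non-unimodular completely solvable Lie algebra $\fs$ if and only if there is a polystable triple $(Y,U,K)$ with $\dim U=p$ and $\codim K=q$.
\end{theorem}

\begin{cor}\label{C1}
Let $\fs$ be a solvable Lie algebra.
\begin{enumerate}
\item If $\fs$ is unimodular, then $\nu(\fs)$ is the minimum of $d(\fh)$ over all splittings.
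\item If $\fs$ is non-unimodular and completely solvable, then $\nu(\fs)$ is the minimum of $\dim U$ over all polystable triples.
\item If $\fs=\R f\oplus\fn$, $\fn\neq0$, and all eigenvalues of $\ad(f)|_\fn$ have positive real parts, then $\nu(\fs)=d(\fs)$.
\end{enumerate}
\end{cor}

The algebras in (3) are those which admit negative sectional curvature \cite{He}. The case $U=K=\fs$ of Theorem \ref{T3} gives the following.

\begin{cor}\label{C2}
A non-unimodular completely solvable Lie algebra admits an inner product of negative Ricci curvature if and only if there is $Y$ with $\tau(Y)>0$ such that $\varphi_F(Y)<0$ for every filtration with $F_0=\fs$ and $F_{<0}\neq0$.
\end{cor}

For codimension one extensions of a nilpotent algebra by a symmetric derivation, a criterion in terms of the moment map was found in \cite{DL}.

One class is not covered completely. For non-unimodular algebras with a non-real root we prove only Theorem \ref{T1} and Corollary \ref{C1}(3), and we do not know $\nu(\fs)$ in general; see Remark \ref{last}.

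\smallskip

Several of our tools come from earlier work. We use the moment map form of the Ricci operator \cite{La} and norm minimization \cite{KN}. The latter was applied to Ricci signatures in \cite{AL}, and the compactness argument in Proposition \ref{P2} is adapted from there. Auxiliary vectors and stability in terms of filtrations are familiar from quiver theory \cite{Ki}. The elimination of the direction $H$ is taken from \cite{Nik}, where the inequality of Lemma \ref{key} is proved for nilpotent $\fu$ and $E=\mathrm{Id}$. The proof of Claim \ref{cl3} follows the pattern of \cite{UY}.

Section 1 contains algebraic preliminaries, and Section 2 contains the curvature estimates. Sections 3 and 4 deal with unimodular and with completely solvable algebras. The last section completes the proofs of the statements above.

\section{Notations and auxiliary results}

We use the following standard facts \cite{Ja}. The nilradical of a solvable algebra is the common kernel of the roots, that is, the set of $\ad$-nilpotent elements. It contains the image of every derivation. Minimal ideals have dimension $1$ or $2$ and are centralized by $\fn$.

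For a character $\lambda$ put
$$
Z_\lambda=Z_\lambda(\fs)=\{\xi\in\fs_\C^*\,|\,\xi([X,Y])=\lambda(X)\xi(Y)-\lambda(Y)\xi(X)\ \text{for all } X,Y\}.
$$
The first lemma is a Lie algebra analogue of a formula of W.~Gasch\"utz \cite{Ga}.

\begin{lem}\label{gen}
We have $\dim Z_0=\dim\fs/\fn$, and $\dim Z_\lambda=1+m_\lambda$ for $\lambda\neq0$. A subspace $U$ fails to generate $\fs$ if and only if a non-zero element of some $Z_\lambda$ vanishes on $U$. Formula \eqref{d} holds, and for $d(\fs)\leq p\leq\dim\fs$ the generating $p$-dimensional subspaces form an open dense set.
\end{lem}

\begin{proof}
The first equality is clear. Let $\lambda(X_0)\neq0$. The restriction map $Z_\lambda\to\fn_\C^*$ has kernel $\C\lambda$. By the Jacobi identity, every $\xi$ counted by $m_\lambda$ extends to the element $\xi([X_0,\cdot])/\lambda(X_0)$ of $Z_\lambda$. So $\dim Z_\lambda=1+m_\lambda$.

The kernel of any $\xi\in Z_\lambda$ is a subalgebra. Conversely, let $U$ generate a proper subalgebra. To its complexification add, one by one, the members of a complete flag of ideals of $\fs_\C$. The last proper sum is a subalgebra $\ker\xi$ of codimension $1$. There are consecutive ideals $I\subset J$ of the flag with $\xi(I)=0$ and $\xi(J)\neq0$. If $\lambda$ is the character of $J/I$, then $\xi\in Z_\lambda$.

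If $\lambda$ is not one of the finitely many top weights, then $Z_\lambda\subset Z_0$. If $p\geq\dim Z_\lambda$, then the restriction of $Z_\lambda$ to a generic real $p$-dimensional subspace is injective. The remaining assertions follow.
\end{proof}

\begin{lem}\label{flag}
Let a splitting satisfy the inequalities of Theorem \ref{T2}. Among the flags $U\subset K\subset\fh$ with $\dim U=p$ and $\codim K=q$, a dense subset has the following property: $U$ generates $\fh$, and $K\cap\fh^0$ contains no non-zero ideal of $\fh$.
\end{lem}

\begin{proof}
By Lie's theorem, the complexification of a non-zero ideal meets some $S_\lambda(\fh)$. Since $q\geq c$, for generic $K$ the space $K_\C$ meets none of the finitely many non-zero spaces $S_\lambda(\fh)\cap\fh^0_\C$. Now apply Lemma \ref{gen}.
\end{proof}

Fix an inner product and identify covectors with vectors. We write $A'$ for the adjoint of an operator $A$, and put $A^s=\frac12(A+A')$ and $\la A,C\ra=\trace(AC')$. The operator $X\mapsto\la X,v\ra v$ is denoted by $v\otimes v$. The bracket is denoted by $\mu$. For a symmetric operator $E$ with an orthonormal eigenbasis $\{x_i\}$ and eigenvalues $e_i$, put
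$$
c_{ijk}=\la[x_i,x_j],x_k\ra,\qquad \omega_{ijk}=e_i+e_j-e_k,\qquad |\mu|^2=\sum c_{ijk}^2 .
$$
Then $E$ defines a filtration if and only if $\omega_{ijk}\geq0$ whenever $c_{ijk}\neq0$. It is a derivation if and only if $\omega_{ijk}=0$ whenever $c_{ijk}\neq0$. Each filtration $F$ is defined by a unique symmetric $E$, and $\varphi_F(Y)=\trace(E\ad(Y))$. The elements of $F_{<0}$ are $\ad$-nilpotent.

\section{The Ricci operator}

By \cite[7.38]{Bes}, we have $\Ric=\Ric^*-\ad^s(H)$, where
\begin{equation}\label{ric}
\la\Ric^*X,X\ra=-|\ad^s(X)|^2+\frac14\sum_{i,j}\bigl|\la[x_i,x_j],X\ra\bigr|^2 .
\end{equation}
Hence, for every symmetric operator $E$,
\begin{equation}\label{mom}
\trace(\Ric^*E)=-\frac14\sum_{i,j,k}\omega_{ijk}c_{ijk}^2-\frac12\sum_i e_i\trace\bigl(\ad(x_i)^2\bigr).
\end{equation}
Put $\Phi=-\trace\Ric^*$. Along the inner products $\la e^{tE}\cdot,e^{tE}\cdot\ra$, the derivative of $\Phi$ at $t=0$ equals $2\trace(\Ric^*E)$. If $\fm\supset\fn$ is a nilpotent ideal and $\{f_j\}$ is an orthonormal basis of $\fm^\perp$, then
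\begin{equation}\label{scal}
\Phi=\frac14|\mu_\fm|^2+\frac14\sum_{i,j}|[f_i,f_j]|^2+\sum_j\bigl|(\ad(f_j)|_\fm)^s\bigr|^2\geq0 .
\end{equation}

We call an inner product {\it adapted} to a splitting if the three summands are orthogonal and $\fs$ acts on $\fw$ by normal operators. Every inner product on $\fh$ extends to an adapted one. For an adapted inner product, \eqref{ric} gives
\begin{equation}\label{adapt}
\Ric^*(\ft+\fw)=0,\qquad \Ric^*|_\fh=\Ric^*_\fh-\sum_\beta\re\beta\otimes\re\beta ,
\end{equation}
where $\beta$ runs over the weights of $\fw_\C$, with multiplicities.

\smallskip

Put $\fa=\fn^\perp$ and $\fk=\{Y\in\fa\,|\,\ad^s(Y)=0\}$. By \eqref{ric}, the Ricci form is negative definite on $\fa\ominus\fk$. Also $[\fk,\fa]\subset\fn\cap\fa=0$.

Extend the inner product to a Hermitian product on $\fs_\C$, and put $X^\flat=\la\cdot,X\ra$. Formula \eqref{ric} remains valid if $\ad^s$ is extended complex-linearly. For $\lambda\neq0$ put
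$$
N_\lambda=\{X\in\fn_\C\,|\,X^\flat\in Z_\lambda\},\qquad W_\lambda=N_\lambda\cap S_\lambda(\fs).
$$
Let $P_\lambda$ be the orthogonal projection of $\{X\,|\,X^\flat\in Z_\lambda\}$ to $\fa_\C$. Then
$$
\dim(N_\lambda\oplus P_\lambda)=\dim Z_\lambda .
$$

\begin{lem}\label{top}
Let $\lambda$ be a top weight, $X\in N_\lambda$, $Y\in P_\lambda$ and $Z=X+Y$. Let $\{f_j\}$ be an orthonormal basis of $\fa$. Then
$$
\la\Ric Z,Z\ra=-\bigl|(\ad(Z)|_\fn)^s\bigr|^2-\frac12\sum_j\bigl|[f_j,Z]-\lambda(f_j)X\bigr|^2-\re\lambda(H)\,|X|^2 .
$$
Suppose that the first two terms on the right vanish. If $Y=0$, then $X\in W_\lambda$. If $Y\neq0$, then $\re\lambda=0$ and $\lambda|_\fk\neq0$.
\end{lem}

\begin{proof}
We have $|\ad^s(Z)|^2=|(\ad(Z)|_\fn)^s|^2+\frac12\sum_j|[f_j,Z]|^2$. Since $X^\flat\in Z_\lambda$ vanishes on $\fa$, the last term in \eqref{ric} equals $\frac12|\lambda|^2|X|^2$. For the same reason, $\la[f,Z],X\ra=\lambda(f)|X|^2$ for $f\in\fa$. This gives the formula.

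Now suppose that the real and imaginary parts of $Z$ act skew-symmetrically on $\fn$, and that
\begin{equation}\label{eig}
[f,Z]=\lambda(f)X\quad\text{for all } f\in\fa .
\end{equation}
A nilpotent skew-symmetric operator is zero. So if $Y=0$, then $[X,\fn]=0$ and $X\in W_\lambda$.

Let $Y\neq0$. Take $\eta\in Z_\lambda$ that agrees with $Y^\flat$ on $\fa$. Applying $\eta$ to \eqref{eig} gives $\lambda(f)|Y|^2=\lambda(Y)\la f,Y\ra$, so $\lambda$ is proportional to $Y^\flat$. Since $\lambda$ is a weight of $\fn_\C$, skew-symmetry shows that $\re\lambda$ vanishes on $\re Y$ and $\im Y$. Hence $\re\lambda=0$.

After rescaling $Z$, we may assume that $Y$ is real and $\lambda=i\kappa Y^\flat$ with real $\kappa\neq0$. Write $X=X_1+iX_2$. Then $[X_2,\fn]=0$. By \eqref{eig}, $X_1$ is a multiple of $[Y,X_2]$, so $[X_1,\fn]=0$ as well. Thus $\ad(Y)|_\fn$ is skew-symmetric. Let $f\in\fa$ be orthogonal to $Y$. By \eqref{eig}, $[f,X_2]=0$ and $[f,Y+X_1]=0$. The Jacobi identity gives $[f,[Y,X_2]]=0$, so $[f,X_1]=0$ and $[f,Y]=0$. Therefore $Y\in\fk$.
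\end{proof}

Next, let $\fs=\R f\oplus\fu$ be an orthogonal decomposition, where $|f|=1$ and $\fu$ is a unimodular ideal. Put $A=\ad(f)|_\fu$. Then $H=(\trace A)f$. By \eqref{ric}, the restriction of the Ricci form to $\fu$ is given by $\Ric^\fu+\frac12[A,A']-(\trace A)A^s$. If $A^s\neq0$, define $y\in\fu$ by
\begin{equation}\label{y}
\la y,X\ra=\la\ad_\fu^s(X),A^s\ra/|A^s|,\qquad X\in\fu .
\end{equation}
Then $\la\Ric f,f\ra=-|A^s|^2$ and $\la\Ric f,X\ra=-|A^s|\la y,X\ra$. Completing the square, we see that {\it $\Ric$ has signature $(p,q)$ if and only if the operator}
\begin{equation}\label{schur}
R=\Ric^\fu+\tfrac12[A,A']+y\otimes y-(\trace A)A^s
\end{equation}
{\it has signature $(p-1,q)$}. If $A$ has real spectrum, then $2|A^s|^2\geq|A|^2$.

\begin{lem}\label{key}
Let $\fs=\R f\oplus\fu$ be completely solvable, with $A\neq0$. Let a symmetric operator $E$ define an $A$-invariant filtration $F$ of $\fu$, and let $0\leq s\leq1$. Then
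$$
\trace\bigl((\Ric^\fu+s\,y\otimes y)E\bigr)\leq0,\qquad \trace([A,A']E)\leq0 .
$$
Suppose that both are equalities.
\begin{enumerate}
\item If $\trace A\neq0$, then $E$ is a derivation of $\fu$ commuting with $A$.
\item If $\trace A\neq0$ or $A$ is nilpotent, then $F_0^\perp$ lies in the nilradical of $\fu$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A_{jk}=\la Ax_j,x_k\ra$. Then $A_{jk}=0$ unless $e_k\leq e_j$. Hence
$$
\trace([A,A']E)=\sum(e_k-e_j)A_{jk}^2\leq0,
$$
with equality only if $[A,E]=0$.

Put $\ell_i=-\la y,x_i\ra/|A^s|$ if $e_i>0$, and $\ell_i=0$ otherwise. For $e_i>0$ we have
$$
\la y,x_i\ra^2=-2\ell_i\la\ad^s(x_i),A^s\ra-\ell_i^2|A^s|^2 .
$$
For $e_i<0$, the operator $\ad(x_i)$ is nilpotent and $se_i\la y,x_i\ra^2\leq0$. We now use \eqref{mom} and the identity $2\la C^s,A^s\ra=\la C,A\ra+\trace(CA)$. With $z_i=e_i\ell_i$, we get
\begin{equation}\label{est}
\trace\bigl((\Ric^\fu+s\,y\otimes y)E\bigr)\leq\Sigma-\frac12\sum_{e_i>0}e_i\trace\bigl((\ad(x_i)+\ell_iA)^2\bigr),
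\end{equation}
where
$$
\Sigma=-\frac14\sum\omega_{ijk}c_{ijk}^2-\sum z_ic_{ijk}A_{jk}-\frac12|A|^2\sum e_i\ell_i^2 .
$$
The traces in the last sum of \eqref{est} are non-negative, since the spectra are real. It remains to prove that $\Sigma\leq0$.

Put $T_{ijk}=z_iA_{jk}-z_jA_{ik}$. Then $\sum z_ic_{ijk}A_{jk}=\frac12\sum c_{ijk}T_{ijk}$. If $z_iA_{jk}\neq0$, then $\omega_{ijk}\geq e_i>0$. Consequently the first two terms of $\Sigma$ add up to at most
$$
\frac14\sum\frac{T_{ijk}^2}{\omega_{ijk}}=\frac12\sum\frac{z_i^2A_{jk}^2}{\omega_{ijk}}-\frac12\sum_k\sum_{i,j}\frac{(z_iA_{ik})(z_jA_{jk})}{\omega_{ijk}},
$$
where terms with zero numerator are omitted. The first sum on the right is at most $|A|^2\sum e_i\ell_i^2$. In the second sum, fix $k$. If $z_iA_{ik}\neq0$, then $e_i>0$ and $e_i\geq e_k$, so $a_i:=e_i-e_k/2>0$. Since $\omega_{ijk}=a_i+a_j$, the inner sum equals
$$
\int_0^\infty\Bigl(\sum_i z_iA_{ik}e^{-a_it}\Bigr)^2dt\geq0 .
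$$
Thus $\Sigma\leq0$.

In the case of equality, $\Sigma=0$ and $\ad(x_i)+\ell_iA$ is nilpotent whenever $e_i>0$. If $A$ is nilpotent, then so is $\ad(x_i)$, by simultaneous triangularization. If $\trace A\neq0$, then all $\ell_i$ vanish, because $\fu$ is unimodular. So again $\ad(x_i)$ is nilpotent, and $\Sigma=0$ means that $E$ is a derivation.
\end{proof}

\section{The unimodular case}

\begin{pred}\label{P1}
Every inner product of Ricci signature $(p,q)$ on a unimodular solvable Lie algebra is adapted to a splitting with $p\geq d(\fh)$, $q\geq c$ and $p+q\leq\dim\fh$.
\end{pred}

\begin{proof}
For $X\in W_\lambda$, $X_1\in W_{\lambda_1}$ and $V\in\fs$, the number $X^\flat([V,X_1])$ equals both $\lambda(V)\la X_1,X\ra$ and $\lambda_1(V)\la X_1,X\ra$. So the spaces $W_\lambda$ are mutually orthogonal. Their sum is the complexification of a sum $\fw\subset\fn$ of minimal ideals, on which $\fs$ acts by normal operators. The space $\fg=\fw^\perp$ is a subalgebra, since it is cut out by elements of the spaces $Z_\lambda$.

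Put $\ft=\{Y\in\fk\,|\,[Y,\fg]=0\}$ and $\fh=\fg\ominus\ft$. This is a splitting, and the inner product is adapted to it. By \eqref{adapt}, $p+q\leq\dim\fh$. We extend linear forms on $\fh$ by zero on $\ft+\fw$.

\smallskip

{\it Proof of $q\geq c$.} We show that the Ricci form is positive definite on each $S_\lambda(\fh)\cap\fh^0_\C$. Let $X\in\fh^0$ be central in $\fh$. Then $\ad^s(X)=0$. By \eqref{ric}, $\la\Ric X,X\ra>0$ unless $X\in\fa$, and in that case $X\in\ft\cap\fh=0$.

Now let $\lambda\neq0$ and $X\in S_\lambda(\fh)$. Then $X\in[\fh,\fh]_\C$, so $X\in S_\lambda(\fs)$ and $|\ad^s(X)|^2=\frac12|\lambda|^2|X|^2$. Consider the $2$-forms $\sigma=X^\flat([\cdot,\cdot])$ and $\sigma_0=\lambda\wedge X^\flat$. Since $\sigma(f,X)=\lambda(f)|X|^2$ for $f\in\fa$, we have $\la\sigma,\sigma_0\ra=|\sigma_0|^2=2|\lambda|^2|X|^2$. Hence $\la\Ric X,X\ra=\frac14|\sigma-\sigma_0|^2$. This vanishes only for $X\in W_\lambda\cap\fh_\C=0$.

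\smallskip

{\it Proof of $p\geq d(\fh)$.} By Lemma \ref{top}, the Ricci form is negative definite on $N'_\lambda=N_\lambda\ominus W_\lambda$. The abelian algebra $\fk$ acts by skew-symmetric derivations, so its weight spaces are orthogonal with respect to the Ricci form. It acts on $\fa$ trivially and on $N_\lambda$ by the weight $\lambda|_\fk$.

Let $\lambda$ be a top weight of $\fh$. Then
$$
2\leq\dim Z_\lambda(\fh)\leq\dim Z_\lambda(\fs)-\dim W_\lambda .
$$
If $\lambda|_\fk=0$, then the Ricci form is negative definite on $N'_\lambda\oplus P_\lambda$ by Lemma \ref{top}, so $p\geq\dim Z_\lambda(\fh)$. If $\lambda|_\fk\neq0$, then $[\fk,\fa]=0$ forces every element of $Z_\lambda(\fs)$ to be proportional to $\lambda$ on $\fa$. So $\dim N'_\lambda\geq\dim Z_\lambda(\fh)-1$. The space $N'_\lambda$ and its complex conjugate have different $\fk$-weights. Therefore $p\geq2\dim N'_\lambda\geq\dim Z_\lambda(\fh)$.

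It remains to compare $p$ with $\dim\fh/[\fh,\fh]=\dim\fa-\dim\ft$. Let $Y\in\fk\setminus\ft$. The sum of $\fw$ and the centralizer of $Y$ in $\fg$ is a proper subalgebra containing $\fa$. By Lemma \ref{gen}, it is orthogonal to a non-zero vector in some $N'_\lambda$. This vector does not commute with $Y$, so $\lambda(Y)\neq0$. Hence the non-zero spaces $N'_\lambda$ carry at least $\dim\fk-\dim\ft$ distinct non-zero $\fk$-weights. Together with $\fa\ominus\fk$, they give $p\geq\dim\fa-\dim\ft$.
\end{proof}

\begin{pred}\label{P2}
If a splitting of a unimodular solvable Lie algebra satisfies $p\geq d(\fh)$, $q\geq c$ and $p+q\leq\dim\fh$, then some adapted inner product has Ricci signature $(p,q)$.
\end{pred}

\begin{proof}
Take a flag $U\subset K$ as in Lemma \ref{flag}. Let $u_1,\dots,u_p$ be a basis of $U$, and let $w_1,\dots,w_q$ be a basis of the annihilator of $K$ in $\fh^*$. On the set of inner products on $\fh$, consider the function
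$$
\Psi=\Phi_\fh+\sum_\beta|\re\beta|^2+\sum_i|u_i|^2+\sum_j|w_j|^2 .
$$
At a critical point of $\Psi$, formula \eqref{adapt} gives
$$
\Ric|_\fh=-\sum u_i\otimes u_i+\sum w_j\otimes w_j .
$$
Since $w_j(u_i)=0$, this operator has signature $(p,q)$. So it suffices to find a critical point.

{\it Every set of inner products on which $\Psi$ and $|\mu|$ are bounded is relatively compact.} Indeed, all terms of $\Psi$ are non-negative by \eqref{scal}. The iterated brackets of the $u_i$ therefore have bounded length, and they span $\fh$. So every sequence in the set has a subsequence converging to a positive semi-definite form. The kernel of this form is an ideal, because $|\mu|$ is bounded. All $w_j$ and $\re\beta$ vanish on it. Hence it is zero.

If all roots of $\fh$ are real, then $\frac14|\mu|^2\leq\Psi$. So $\Psi$ attains its minimum, and we are done.

\smallskip

Suppose that $\fh$ has a non-real root. Then $p\geq2$ and $q\geq1$. Put $\Theta=\sum|\alpha|^2$, where $\alpha$ runs over the roots of $\fh$ with multiplicities. Since $\frac14|\mu|^2\leq\Psi+\frac12\Theta$, the function $\Psi$ attains its minimum on the set $\{\Theta\leq1\}$. We will choose $u_i$ and $w_j$ so that $\Theta<1$ at the minimum point.

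Let $r$ be the largest integer such that the vectors
\begin{equation}\label{chain}
x,\ v,\ \ad(x)v,\ \dots,\ \ad(x)^{r-1}v
\end{equation}
are linearly independent for some $x,v\in\fh$. The existence of a non-real root gives $r\geq2$. Complete such vectors to a basis by vectors $v_l$. For $\varepsilon>0$ consider the basis
$$
b_0=\varepsilon x,\qquad b_j=\varepsilon^{r+j-1}\ad(x)^{j-1}v\quad(1\leq j\leq r),\qquad \varepsilon^{2r-1}v_l .
$$
As $\varepsilon\to0$, the coordinates of every character tend to zero. The structure constants tend to those of the algebra whose only non-zero brackets are $[b_0,b_j]=b_{j+1}$, $1\leq j<r$.

By Lemma \ref{flag}, we can choose the data for each $\varepsilon$ so that, in these coordinates, $u_1\to b_0$, $u_2\to b_1$, $w_1\to b_r^*$, and all other $u_i,w_j$ tend to zero. Let $\rho$ be the infimum of
$$
\frac1{2t^2}\sum_{j=1}^{r-1}a_j^2+t^2+t_1^2+t_2^2
$$
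over positive numbers with $t_1t_2a_1\cdots a_{r-1}\geq1$. Consider inner products that are diagonal in our basis, with $|b_0|=t$, $|b_1|=t_1$ and $|b_{j+1}|=a_j|b_j|$. They show that
$$
\limsup_{\varepsilon\to0}\ \min_{\Theta\leq1}\Psi\leq\rho .
$$

Assume that $\Theta=1$ at a minimum point for a sequence $\varepsilon\to0$. Write the bracket and the data in orthonormal bases for these inner products, and pass to a convergent subsequence. We obtain a solvable metric Lie algebra $\fg$, vectors $u_1,u_2$ and a covector $w_1$ such that
\begin{gather*}
\Theta=1,\qquad \Phi_\fg+|u_1|^2+|u_2|^2+|w_1|^2\leq\rho,\\
w_1(u_1)=0,\qquad w_1\bigl(\ad(u_1)^{r-1}u_2\bigr)=1 .
\end{gather*}
All roots of $\fg$ vanish on $u_1$ and $u_2$, so these vectors lie in the nilradical $\fm$ of $\fg$. Linear dependence is a closed condition, so $\fg$ has no independent chain \eqref{chain} with $r+1$ in place of $r$.

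Let $C$ be the nilpotent operator induced by $\ad(u_1)$ on $\fm/\R u_1\cong\fm\ominus\R u_1$. Then $C^{r-1}u_2\neq0$ and $C^ru_2=0$. Orthonormalize $C^{r-1}u_2,\dots,Cu_2,u_2$, in this order, to obtain $g_r,\dots,g_1$. Put $a_j=\la Cg_j,g_{j+1}\ra>0$. Then
$$
|u_2|\,|w_1|\,a_1\cdots a_{r-1}\geq1,\qquad \frac14|\mu_\fm|^2\geq\frac1{2|u_1|^2}\sum a_j^2 .
$$
Now \eqref{scal} and the definition of $\rho$ force equality in the last estimate, and force the other terms of \eqref{scal} to vanish. Thus $\fm$ is the orthogonal sum of a central ideal $\fv$ and the algebra $\Lin(u_1,g_1,\dots,g_r)$, whose only non-zero brackets are $[u_1,g_j]=a_jg_{j+1}$. Moreover, every $f\perp\fm$ acts on $\fm$ by a skew-symmetric derivation $J$.

Since $\Theta=1$, we can choose $f$ with $J\neq0$. As $J$ preserves the lower central series of $\fm$, we have $Jg_j=0$ for $j\geq2$. If $r=2$, then $J$ has at least three distinct eigenvalues. If $r\geq3$, then $J$ preserves the center of $\fm$ and the centralizer $\fm\ominus\R u_1$ of $[\fm,\fm]$. Hence $Ju_1=Jg_1=0$ and $J|_\fv\neq0$. So $\ad(f+u_1)|_\fm$ has a nilpotent Jordan block of size $r$ and a non-zero eigenvalue.

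In both cases there is $x\notin\fm$ for which the minimal polynomial of $\ad(x)|_\fm$ has degree greater than $r$. This produces a forbidden chain, a contradiction. Therefore, for small $\varepsilon$, the minimum point lies in $\{\Theta<1\}$ and is critical.
\end{proof}

\section{The completely solvable case}

In this section $\fs$ is completely solvable and non-unimodular, and $\fu=\ker\tau$.

\begin{pred}\label{P3}
If an inner product has Ricci signature $(p,q)$, then there is a polystable triple $(H,U,K)$ with $\dim U=p$ and $\codim K=q$.
\end{pred}

\begin{proof}
Put $f=H/|H|$ and consider the operator \eqref{schur}. Let $U$ be spanned by $H$ and the eigenvectors of $R$ with negative eigenvalues, and put $K=U+\ker R$. These spaces have the required dimensions.

Let $F$ be a filtration with $U\subset F_0$ and $F_{<0}\subset K$, and let $E$ be its symmetric operator. Since $H\in F_0$ and $F_{<0}\subset\fu$, we have $EH=0$. So $E$ defines an $A$-invariant filtration of $\fu$. The form $\la EX,X\ra$ is non-positive on $U$ and non-negative on $K^\perp$. Hence $\trace(RE)\geq0$, with equality only if $E(U)=E(K^\perp)=0$.

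On the other hand, $\trace(RE)\leq-\varphi_F(H)$ by Lemma \ref{key}. Thus $\varphi_F(H)\leq0$. In the case of equality, Lemma \ref{key} shows that $E$ is a derivation of $\fs$, and we have $E(U)=0$ and $E(\fs)\subset K$.
\end{proof}

\begin{pred}\label{P4}
If $(Y,U,K)$ is polystable, then some inner product has Ricci signature $(\dim U,\codim K)$.
\end{pred}

\begin{proof}
Normalize $Y$ so that $\tau(Y)=1$, and put $A=\ad(Y)|_\fu$. We take $f=Y$ to be a unit vector orthogonal to $\fu$. Let $\{u_i\}$ be a basis of $U\cap\fu$, and let $\{w_j\}$ be a basis of the annihilator of $K\cap\fu$ in $\fu^*$. By \eqref{schur}, it suffices to find an inner product on $\fu$ for which $V_1=0$, where
$$
V_s=\Ric^\fu+\tfrac12[A,A']+s\,y\otimes y-A^s+\sum u_i\otimes u_i-\sum w_j\otimes w_j .
$$

Let $\mathcal T$ be a maximal commutative space of $\R$-diagonalizable derivations $D$ with $D(U)=0$ and $D(\fs)\subset K$. These derivations have images in $\fu$ and commute with $A$. Polystability, applied to $D$ and to $-D$, gives $\trace(DA)=0$. Fix an inner product on $\fu$ for which $\mathcal T$ consists of symmetric operators. Let $\mathcal P$ be the space of symmetric operators on $\fu$ that commute with $\mathcal T$ and are orthogonal to $\mathcal T$.

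Instead of changing the inner product, we transport the {\it data} $(\mu_\fu,A,u_i,w_j)$ by $e^E$, where $E\in\mathcal P$. Denote the resulting operator by $V_s(E)$. The weight spaces of $\mathcal T$ form an orthogonal grading of the transported algebra, which $A$ preserves. The vectors $y,u_i,w_j$ have weight zero. So $V_s(E)$ commutes with $\mathcal T$. By \eqref{mom} and $\trace(DA)=0$, it is orthogonal to $\mathcal T$. Thus $V_s$ is a continuous family of maps $\mathcal P\to\mathcal P$. If $\mathcal P=0$, there is nothing to prove.

Call $E$ {\it compatible} if it defines an $A$-invariant filtration $F$ of $\fu$ with $u_i\in F_0$ and $w_j(F_{<0})=0$ for all $i,j$.

\begin{claim}\label{cl1}
Every non-zero compatible $E\in\mathcal P$ satisfies $\trace(AE)<0$.
\end{claim}

Extend $E$ by $EY=0$. It defines a filtration $F$ of $\fs$ with $U\subset F_0$ and $F_{<0}\subset K$. If the claim fails, then by polystability $F$ is defined by a derivation $D$ with $D(U)=0$ and $D(\fs)\subset K$. The operator $D-E$ maps each $F_a$ into $F_{<a}$.

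Let $D_0$ be the component of $D$ of weight zero with respect to $\ad\mathcal T$. Then $D_0$ is again a derivation with $D_0(U)=0$ and $D_0(\fs)\subset K$, and $D_0-E$ maps each $F_a$ into $F_{<a}$. So $D_0$ is diagonalizable and defines $F$. By maximality, $D_0\in\mathcal T$. In particular $D_0$ is symmetric, so $D_0=E$. This contradicts $E\perp\mathcal T$.

\begin{claim}\label{cl2}
The map $V_0$ has degree $1$ on all large balls in $\mathcal P$.
\end{claim}

Let $|E|=1$. In an eigenbasis of $E$, transport by $e^{tE}$ multiplies each coordinate of the data by a factor $e^{-t\omega}$. The exponents $\omega$ are $\omega_{ijk}$ for the bracket, $e_j-e_k$ for $A$, $-e_k$ for the vectors $u_i$, and $e_k$ for the covectors $w_j$. Compatibility means that no non-zero coordinate has $\omega<0$. Since $\trace(\ad(x_i)^2)\geq0$, formula \eqref{mom} gives a finite sum
$$
\la V_0(tE),E\ra=-\trace(AE)-\sum_\omega\kappa_\omega\,\omega\,e^{-2t\omega},\qquad\kappa_\omega\geq0,
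$$
where $\kappa_\omega>0$ for the exponent of each non-zero coordinate. This function of $t$ is non-decreasing. Either it tends to $+\infty$, or $E$ is compatible and it tends to $-\trace(AE)>0$. By compactness of the unit sphere, $V_0$ points outwards on all large spheres.

\begin{claim}\label{cl3}
The zeros of the maps $V_s$, $0\leq s\leq1$, form a bounded set.
\end{claim}

Let $V_{s_k}(E_k)=0$ with $s_k\to s$. Let $A_k$ be the transported operator, and let $L_k$ be the norm of the whole transported data. We pass to subsequences freely.

{\it Step 1: the numbers $L_k$ are bounded.} Suppose that $L_k\to\infty$. Divide the data by $L_k$ and pass to a limit $(\bar\mu,\bar A,\bar u_i,\bar w_j)$ of norm $1$. Since $\trace A_k=1$, the norms $|A_k|$ are bounded away from zero. Let $A_k/|A_k|\to\widehat A$. Then $\bar A$ is a multiple of $\widehat A$. The algebra $\bar\fu=(\fu,\bar\mu)$ is unimodular, and its extension by $\widehat A$ is completely solvable. With $\bar y$ defined by \eqref{y} from $\bar\mu$ and $\widehat A$, the equation becomes
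\begin{equation}\label{lim}
\Ric^{\bar\fu}+\tfrac12[\bar A,\bar A']+s\,\bar y\otimes\bar y+\sum\bar u_i\otimes\bar u_i=\sum\bar w_j\otimes\bar w_j .
\end{equation}

Transport does not change the spectra of $A$ and $\ad(u_i)$. Nor does it change the values of $w_j$ on vectors built from the $u_i$ by means of $A$ and the bracket. This has three consequences. First, $\bar A$ and all $\ad(\bar u_i)$ are nilpotent. Second, $\widehat A$ is nilpotent or has non-zero trace. Third, all $\bar w_j$ vanish on the smallest $\widehat A$-invariant subalgebra $\fv$ containing the $\bar u_i$.

Pair \eqref{lim} with the orthogonal projection onto $\fv^\perp$, which defines an $\widehat A$-invariant filtration. By Lemma \ref{key}, all $\bar w_j$ vanish and $\fv^\perp$ lies in the nilradical of $\bar\fu$. So does $\fv$. Therefore the extension of $\bar\fu$ by $\bar A$ is nilpotent. By \eqref{lim}, its Ricci form is non-positive on $\bar\fu$. But by \eqref{ric}, a non-zero central vector in the derived algebra would have positive Ricci curvature. Hence $\bar\mu=0$ and $\bar A=0$, and then \eqref{lim} gives $\bar u_i=0$. This is a contradiction.

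{\it Step 2: the operators $E_k$ are bounded.} Suppose that $|E_k|\to\infty$. We may assume that $E_k/|E_k|\to E$ and that orthonormal eigenbases of the $E_k$ converge. By Step 1, we may also assume that the transported data converge to some $(\bar\mu,\bar A,\bar u_i,\bar w_j)$. Here $\trace\bar A=1$, and the limit data satisfy $V_s=0$.

Consider the exponents $\omega$ associated with $E$. Since the transported data are bounded, the coordinates of the original data with $\omega<0$ vanish. So $E$ is compatible, and $\trace(AE)<0$ by Claim \ref{cl1}. The coordinates of the limit data with $\omega>0$ also vanish. So $-E$ defines an $\bar A$-invariant filtration for $\bar\mu$, and $\la E\bar u_i,\bar u_i\ra\geq0\geq\la E\bar w_j,\bar w_j\ra$.

Pair the limit equation with $E$ and apply Lemma \ref{key} to $-E$. We get $\trace(\bar AE)\geq0$. However, $\trace(A_kE_k)=\trace(AE_k)$, so $\trace(\bar AE)=\trace(AE)<0$. This contradiction proves the claim.

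\smallskip

By Claims \ref{cl2} and \ref{cl3} and the homotopy invariance of the Brouwer degree, $V_1$ has a zero.
\end{proof}

\section{Proof of the main results}

Theorem \ref{T2} follows from Propositions \ref{P1} and \ref{P2}. Theorem \ref{T3} follows from Propositions \ref{P3} and \ref{P4}. Corollary \ref{C2} and Corollary \ref{C1}(2) are immediate consequences of Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T1}]
The operator $\ad(H)|_\fn$ has positive trace, and its eigenvalues are sums of its eigenvalues on $\fn/[\fn,\fn]$. So one of the latter has positive real part. The algebra $\fs$ acts on $\fn/[\fn,\fn]$ by commuting operators. Hence there is a top weight with $\re\lambda(H)>0$. For every such weight, Lemma \ref{top} shows that the Ricci form is negative definite on $N_\lambda\oplus P_\lambda$. This space has dimension $1+m_\lambda$.

For the upper bound, filter $\fs$ by the length of brackets in $d=d(\fs)$ generators. Let $E$ be a symmetric operator defining this filtration. As $t\to\infty$, the bracket transported by $e^{tE}$ tends to a nilpotent bracket whose derived algebra has codimension $d$. Write the limit algebra as $\fh\oplus\ft$, where $\ft$ is an abelian factor and the center of $\fh$ lies in $[\fh,\fh]$. By Theorem \ref{T2}, it has an inner product with $q=\dim[\fh,\fh]=\dim\fs-d$. The inequality $q\geq\dim\fs-d$ is an open condition on the bracket. So it holds for some inner product on $\fs$, and then $p\leq d$.
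\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In case (3), all top weights satisfy $\re\lambda(H)>0$. So the two bounds of Theorem \ref{T1} coincide, by \eqref{d}.

In case (1), take a splitting with minimal $d(\fh)$. By Theorem \ref{T2}, it suffices to prove that $d(\fh)+c\leq\dim\fh$. Suppose not, and let $U$ be a generating subspace of $\fh$ of dimension $d(\fh)$. Then $U_\C$ meets some $S_\lambda(\fh)\cap\fh^0_\C$. So $U$ contains a minimal ideal $\fv$ of $\fh$ with $\fv\subset\fh^0$.

A complement to $\fv$ in $U$ generates a proper subalgebra $\fh_1$ with $\fh_1+\fv=\fh$. The intersection $\fh_1\cap\fv$ is an ideal of $\fh$, so it is zero. Add $\fv$ to $\ft$ if it is central in $\fh$, and to $\fw$ otherwise. We obtain a splitting with $d(\fh_1)<d(\fh)$, a contradiction.
\end{proof}

\begin{remark}
For non-unimodular algebras, $\nu(\fs)$ is not determined by the multiplicities and the signs of the roots. Consider the algebra with brackets
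$$
[f,X]=aX,\quad [f,Y_i]=-Y_i,\quad [f,Z_i]=(a-1)Z_i,\quad [X,Y_i]=Z_i\quad(1\leq i\leq m),
$$
where $a>2m/(m+1)$, so that $\tau(f)>0$.

Let $a<2$ and $U=\Lin(f,X)$. The trace of $\ad(f)$ is negative on the quotient by every proper subalgebra containing $U$, and it is positive on $\R X$. So $(f,U,U)$ is polystable, and $\nu=2$.

Let $a>2$. Up to an automorphism and scaling, every triple has $Y=f$. If $2(\dim U-1)<m$, then $U$ lies in a subalgebra of codimension $2$, on the quotient by which $\ad(f)$ has trace $a-2>0$. Taking this subalgebra as $F_0$, with $F_{<0}=0$ and $F_1=\fs$, violates polystability. So $\nu\geq1+m/2$.
\end{remark}

\begin{remark}\label{last}
Theorem \ref{T3} does not extend verbatim to algebras with non-real roots. Let $\fs$ be the sum of the non-abelian two-dimensional algebra and two copies of the Euclidean algebra $\mathfrak e(2)$. The product of a hyperbolic metric and two flat metrics has $p=2$. But $\fn$ is the nilradical of $\fs$ and has codimension $3$. If $\dim U=2$, then the filtration with $F_{<0}=0$, $F_0=U+\fn$ and $F_1=\fs$ has $\varphi_F=0$, and it is not defined by a derivation. Finding $\nu(\fs)$ for all non-unimodular algebras with non-real roots remains an open problem.
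\end{remark}

\end{document}
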